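\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Stochastic Allen-Cahn equation with mobility and rough noise]{Stochastic Allen-Cahn equation with mobility in any dimension and up to Dalang's condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Allen-Cahn equation with non-constant mobility on the $d$-dimensional torus, forced by space-time white noise convolved in space with a kernel $j$. For $j\in L^2$ we prove global existence and uniqueness in every dimension, for potentials of arbitrary growth and data in $L^2$. For $j\in H^1$ we obtain exponential moments of the free energy. For $j\notin L^2$ a counterterm is needed. If the covariance is nonnegative and the potential grows polynomially, the renormalized equation is globally well posed if and only if $j\in H^{-1}$. The growth restriction can be dropped if $j\in H^{-1+\eps}$, but not at the endpoint.
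\end{abstract}

\keywords{Stochastic PDEs, Allen-Cahn equation, Quasilinear equations, Renormalization}
\maketitle

\section{Introduction}

A non-conserved order parameter that relaxes with a state dependent mobility, in the presence of thermal fluctuations, can be modelled by the equation
\begin{equation}\label{i1}
\dd u=\sigma(u)\big(\Delta u-W'(u)\big)\dd t+\sqrt{2\sigma(u)}\;j*\dd\alpha
\end{equation}
on $\T^d=\R^d/\mathbb Z^d$. Here $W$ is a double well potential, the mobility $\sigma$ lies between two positive constants, and $\alpha$ is a cylindrical Wiener process. This equation was introduced by Bertini, Butt\`a, and Pisante \cite{BBP}. They prove existence and uniqueness when $d\le3$, $W$ grows at most quartically, and both $j$ and the initial datum belong to $H^1$. They also show that the free energy has finite moments. Our aim is to remove the restrictions on dimension and growth, and to find how rough the noise can be.

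There are two thresholds for the noise. Set $h(u)=\int_0^u\sigma(r)^{-1}\dd r$, a function used in the uniqueness proof of \cite{BBP}. It\^o's formula turns \eqref{i1} into an equation for $h(u)$ which contains the drift $-\|j\|_{L^2}^2\sigma'(u)/\sigma(u)$. The first threshold is therefore $j\in L^2$. Beyond it we add the counterterm $\|j\|_{L^2}^2\sigma'(u)\,\dd t$ to \eqref{i1}, which leads to the \emph{renormalized equation}
\begin{equation}\label{i2}
\dd h(u)=\big(\Delta u-W'(u)\big)\dd t+\sqrt{2/\sigma(u)}\;j*\dd\alpha\;.
\end{equation}
On a lattice with independent noises, this counterterm is the It\^o drift that makes the Gibbs measure reversible. This motivates the choice but is not used below. The second threshold is Dalang's condition $j\in H^{-1}$ \cite{Dal}, under which the linear equation has function valued solutions. For nonnegative covariances and polynomially growing potentials, we show that \eqref{i2} is globally well posed exactly under this condition.

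When $j\in L^2$, equation \eqref{i2} is a quasilinear equation in divergence form with trace class noise. Such equations have been treated by $L^1$ methods in \cite{DHV,HZ,DGG1}; see also \cite{ASV} for regularity. The closest result in this direction is that of Bechtel and Theewis \cite{BT}, which allows dissipative reaction terms of polynomial growth on bounded domains.

For rougher noise, regularity structures give local solutions of quasilinear equations with smooth coefficients \cite{GH,Ger,BGN}. For white noise in $d=1$, the variational method in $H^{-1}$ gives global solutions, see \cite{DGG2} and \cite{BGN}; in the latter it is combined with a change of variable. This method accommodates Lipschitz reaction terms, but $u^3$ is not monotone in $H^{-1}$. Otto and Weber \cite{OW} prove H\"older regularity for $\partial_tu=\partial_x^2\pi(u)+\xi$ with additive white noise $\xi$ in $d=1$. As far as we know, no global result for \eqref{i2} was available when $\sigma$ is not constant, $W'$ is superlinear, and $j\notin L^2$.

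In that regime there is neither a semilinear mild formulation nor an It\^o formula for functionals such as $\int|u|^p\dd x$. We use two substitutes. The first is a deterministic estimate, valid in any dimension, which bounds the solution of the quasilinear equation by that of the stochastic heat equation, both in $L^p$ and in H\"older norms. Its proof combines a Campanato iteration based on the De Giorgi-Nash theorem and on $H^{-1}$ contraction, an idea taken from \cite{OW}, with the sharp function technique of nonlinear Calder\'on-Zygmund theory \cite{Iw,CP}. The second is a Kato inequality for solutions which are only square integrable. It gives uniqueness, and it allows us to control the reaction term by barriers.

\section{Notation and results}

Fix $d\ge1$ and $T>0$, and let $Q=(0,T)\times\T^d$. We write $\|\cdot\|_p$ for the norm of $L^p=L^p(\T^d)$ and $\la\cdot,\cdot\ra$ for the $L^2$ pairing. We abbreviate $C(X)=C([0,T];X)$ and $L^2(X)=L^2(0,T;X)$. H\"older spaces refer to the parabolic distance. The heat semigroup is $P_t$, with kernel $p_t$, and $T_n$ is the projection of $\R$ onto $[-n,n]$.

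The process $\alpha$ is an $L^2$-cylindrical Wiener process on a standard filtered space $(\Omega,\mc G,\mc G_t,\PP)$, and $\LL^p=L^p(\Omega\times Q)$. Random fields are predictable, stopping times are bounded by $T$, and initial data are deterministic. Equations are understood after testing with $\psi\in C^\infty(\T^d)$ and integrating in time.

\begin{assumption}[Assumptions on $W$ and $\sigma$]\label{as}
There is $C>0$ such that:
\begin{enumerate}
\item $\sigma$ is Lipschitz and $1/C\le\sigma\le C$;
\item $W'$ is locally Lipschitz, $W''\ge-C$ a.e., and $\operatorname{sign}(u)W'(u)\ge-C$.
\end{enumerate}
\end{assumption}

This assumption is in force throughout. Item (2) holds for every $C^2$ potential which is convex outside a compact set, whatever its growth.

The kernel $j$ is a real distribution with bounded Fourier coefficients, so that $J\psi=j*\psi$ is bounded on $L^2$. Its \emph{covariance} is the distribution $q$ with $\hat q=|\hat j|^2$. Set
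\[
\Gamma_j(t)=\sup_{m\in\mathbb Z^d}\sum_{k\in\mathbb Z^d}|\hat j(k)|^2e^{-4\pi^2|k+m|^2t}\;.
\]
We consider the two conditions
\begin{gather}
\int_0^1\Gamma_j(t)\,\dd t<\infty\;,\tag{D}\label{D}\\
\Gamma_j(t)\le Ct^{\kappa-1}\quad\text{for all }t\le1\text{ and some }\kappa\in(0,1]\;.\tag{D$_+$}\label{Dp}
\end{gather}
A supremum of this kind appears in \cite{PZ}. Every $j\in L^2$ satisfies \eqref{Dp}. If $q$ is a nonnegative measure, for instance if $j\ge0$, the sum equals $\int p_t(x)e^{2\pi im\cdot x}q(\dd x)$ and is largest at $m=0$. In this case \eqref{D} means $j\in H^{-1}$, and \eqref{Dp} means $j\in H^{-1+\eps}$ for some $\eps>0$. Thus \eqref{Dp} holds for $j=(\mathrm{Id}-\Delta)^{-s/2}\delta$ whenever $s\ge0$ and $s>d/2-1$. This includes white noise in $d=1$.

We use two notions of solution. For $j\in L^2$, $\sigma'$ Lipschitz, and $c\in\R$, consider
\begin{equation}\label{eu}
\dd u=\big[\sigma(u)\big(\Delta u-W'(u)\big)+c\,\sigma'(u)\big]\dd t+\sqrt{2\sigma(u)}\,J\dd\alpha\;,\qquad u_0=\bar u_0\;,
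\end{equation}
which is \eqref{i1} when $c=0$. A \emph{solution to} \eqref{eu} satisfies $u\in C(L^1)\cap L^2(H^1)$ and $W'(u)\in L^1(Q)$ a.s., and $\la\sigma(u)\Delta u,\psi\ra$ stands for $-\la\nabla u,\nabla(\sigma(u)\psi)\ra$.

For general $j$, a \emph{solution to} \eqref{i2} satisfies $u\in L^2(Q)$ and $W'(u)\in L^1(Q)$ a.s., and, for each $\psi$ and a.e.\ $(\omega,t)$,
\[
\la h(u_t)-h(\bar u_0),\psi\ra=\int_0^t\!\big[\la u_s,\Delta\psi\ra-\la W'(u_s),\psi\ra\big]\dd s+\int_0^t\!\big\la\psi,\sqrt{2/\sigma(u_s)}\,J\dd\alpha_s\big\ra\;.
\]
The right-hand side defines a continuous distribution valued version of $h(u)$, which we always use. Neither definition requires finite moments. The free energy and its dissipation are
\[
\mc F(u)=\int\Big[\frac12|\nabla u|^2+W(u)\Big]\dd x\;,\qquad\mc W(u)=\int\sigma(u)\big[\Delta u-W'(u)\big]^2\dd x\;.
\]

\begin{theorem}\label{t1}
Let $j\in L^2$ and let $\sigma'$ be Lipschitz.
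\begin{itemize}
\item[a)] For each $\bar u_0\in L^2$ and $c\in\R$, equation \eqref{eu} has a unique solution. It is the solution to \eqref{i2} with potential $W+(\|j\|_2^2-c)\log\sigma$.
\item[b)] Let $c=0$, $j\in H^1$, $\bar u_0\in H^1$, and $\mc F(\bar u_0)<\infty$. Assume that $W\in C^2$, $W\ge0$, and that for each $\eps>0$ there is $C_\eps$ such that
\begin{equation}\label{W2}
W''\le\eps\,(W')^2+C_\eps(1+W)\;.
\end{equation}
Then $u\in C(H^1)\cap L^2(H^2)$ a.s.\ and, for some $\delta>0$ independent of $\bar u_0$,
\begin{equation}\label{expm}
\E\exp\Big\{\delta\sup_{t\le T}\mc F(u_t)+\delta\int_0^T\!\mc W(u_t)\,\dd t\Big\}<\infty\;.
\end{equation}
\end{itemize}
\end{theorem}

Condition \eqref{W2} holds for the potentials of \cite{BBP}, for all nonnegative polynomials, and for $e^{u^2}$ and its iterated exponentials. So item b) extends the main theorem of \cite{BBP} to all dimensions and to these potentials, and replaces polynomial moments by exponential ones.

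\begin{theorem}\label{t2}
Assume either \eqref{Dp}, or \eqref{D} and that $W'$ has polynomial growth. For each $\bar u_0\in L^2$, equation \eqref{i2} has a unique solution $u$, and $u$ is adapted to the filtration of $\alpha$. Moreover:
\begin{itemize}
\item[a)] The map $\bar u_0\mapsto u$ preserves order, and $\|u-\tilde u\|_{\LL^2}\le C\|u_0-\tilde u_0\|_2$ for any two solutions. If $\bar u_0\in L^\infty$, then $u\in\LL^p$ for all $p<\infty$.
\item[b)] Under \eqref{Dp}, $u\in C(L^1)$ a.s. If also $\bar u_0\in L^\infty$, then $\|u\|_{L^\infty(Q)}$ has moments of all orders and $u$ is locally H\"older continuous on $(0,T]\times\T^d$. If $\bar u_0$ is continuous, then $u\in C(\bar Q)$.
\item[c)] Let $j_\eps=\rho_\eps*j$, where $\rho_\eps$ are smooth probability densities converging weakly to the Dirac mass, and let $u^\eps$ solve \eqref{i2} with kernel $j_\eps$. Then, in probability, $u^\eps\to u$ in $L^2(Q)$ and $W'(u^\eps)\to W'(u)$ in $L^1(Q)$.
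\end{itemize}
\end{theorem}

If $\sigma'$ is Lipschitz, Theorem \ref{t1} identifies $u^\eps$ with the solution to \eqref{eu} with kernel $j_\eps$ and $c=\|j_\eps\|_2^2$. Pathwise uniqueness holds on every filtered space, so the law of the solution is unique by the Yamada-Watanabe theorem. The last result shows that the hypotheses cannot be dispensed with.

\begin{theorem}\label{t3}
\begin{itemize}
\item[a)] If $q$ is a nonnegative measure and \eqref{i2} has a solution for some $\bar u_0\in L^2$, then $j\in H^{-1}$.
\item[b)] Let $j\notin L^2$, let $\sigma'$ be Lipschitz, and let $u^\eps$ solve \eqref{eu} with kernel $j_\eps$ and $c=0$. If, in probability, $u^\eps\to u$ in $L^1(Q)$ and $W'(u^\eps)$ is bounded in $L^1(Q)$, then $\sigma'(u)=0$ a.e.
\item[c)] Let $d=2$, $\sigma=1$, $W(u)=e^{u^6}$, and $\hat j(k)=[\log(e+|k|)]^{-3/4}$. Then $j\ge0$ and \eqref{D} holds, but \eqref{i2} has no solution with $\bar u_0=0$.
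\end{itemize}
\end{theorem}

In particular, if $q\ge0$ and $W'$ has polynomial growth, \emph{equation \eqref{i2} is globally well posed if and only if $j\in H^{-1}$}. We do not determine the fastest growth allowed under \eqref{D} alone, and we do not treat sign changing covariances that violate \eqref{D}.

Section \ref{s3} contains the estimates for auxiliary equations, and Section \ref{s4} the comparison principle. Theorems \ref{t2}, \ref{t1}, and \ref{t3} are proved in Sections \ref{s5}, \ref{s6}, and \ref{s7}, respectively. A chain rule is recalled in Appendix \ref{app}.

\section{Auxiliary quasilinear equations}\label{s3}

Set $\phi=h^{-1}$, $f=W'\circ\phi$, and $g=\sqrt{2/(\sigma\circ\phi)}$. For $v=h(u)$, equation \eqref{i2} reads
\begin{equation}\label{ev}
\dd v=\big[\Delta\phi(v)-f(v)\big]\dd t+g(v)J\dd\alpha\;.
\end{equation}
Here $\phi(0)=0$, $\phi'$ is Lipschitz, $f$ is locally Lipschitz, and for some $\Lambda\ge1$,
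\begin{equation}\label{Lam}
\Lambda^{-1}\le\phi'\le\Lambda\;,\quad|g|+|g'|\le\Lambda\;,\quad f'\ge-\Lambda\;,\quad\operatorname{sign}(\xi)f(\xi)\ge-\Lambda\;.
\end{equation}
In Sections \ref{s3}--\ref{s5} we assume \eqref{D}. The constants depend on $j$ only through an upper bound for $\Gamma_j$.

For $\lambda\ge1$ we equip $H^{-1}$ with the norm $|w|_\lambda^2=\la w,(\lambda-\Delta)^{-1}w\ra$. We write $\|\cdot\|_{\rm HS}$ for the corresponding Hilbert-Schmidt norm of operators $L^2\to H^{-1}$.

\begin{lemma}\label{noise}
\begin{itemize}
\item[a)] $\|bJ\|_{\rm HS}^2\le\gamma(\lambda)\|b\|_2^2$, where $\gamma(\lambda)\to0$ as $\lambda\to\infty$.
\item[b)] Let $|b|\le\Lambda$ and $z_t=\int_0^tP_{t-s}b_sJ\dd\alpha_s$. Then $\|z\|_{\LL^p}\le C_p$ for all $p<\infty$. Under \eqref{Dp} there is $\beta>0$ such that $\E\|z\|^p_{C^\beta(\bar Q)}\le C_p$ for all $p<\infty$.
\end{itemize}
\end{lemma}

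\begin{proof}
a) In the Fourier basis,
\[
\|bJ\|_{\rm HS}^2=\sum_m|\hat b(m)|^2\sum_k\frac{|\hat j(k)|^2}{\lambda+4\pi^2|k+m|^2}\le\|b\|_2^2\int_0^\infty e^{-\lambda t}\,\Gamma_j(t)\,\dd t\;.
\]
The last integral tends to zero by \eqref{D}, since $\Gamma_j$ is nonincreasing.

b) For $t\le T$ and $x\in[-\frac12,\frac12]^d$, the kernel $p_t(x)$ is comparable to $t^{-d/2}e^{-|x|^2/4t}$. Hence $p_t(x-\cdot)b=p_{2t}(x-\cdot)\psi$ with $\|\psi\|_2^2\le Ct^{d/2}$. By the Cauchy-Schwarz inequality, the $k$-th Fourier coefficient of this product has squared modulus at most
\[
p_{2t}(0)\sum_me^{-8\pi^2|k-m|^2t}|\hat\psi(m)|^2\;.
\]
Summing against $|\hat j(k)|^2$ gives $\|J^*(p_t(x-\cdot)b)\|_2^2\le C\Gamma_j(t)$. The BDG inequality then bounds $\E|z_t(x)|^p$ uniformly in $(t,x)$.

Under \eqref{Dp}, fix $0<\eta<\kappa/2$. The same argument bounds the field $Y_t=\int_0^t(t-s)^{-\eta}P_{t-s}b_sJ\dd\alpha_s$ in every $\LL^p$. The factorization formula \cite[Chap.\ 5]{DZ} gives $z_t=\frac{\sin\pi\eta}{\pi}\int_0^t(t-s)^{\eta-1}P_{t-s}Y_s\,\dd s$. This operator maps $L^p(Q)$ into $C^\beta(\bar Q)$ for $0<\beta<2\eta-(d+2)/p$.
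\end{proof}

We use two facts from the variational theory in a Gelfand triple $V\subset H\subset V^*$, see \cite{KR} or \cite[Chap.\ 4]{PR}. First, an equation with hemicontinuous, weakly monotone, coercive coefficients of linear growth has a unique solution in $L^2(\Omega;C(H)\cap L^2(V))$. Second, suppose that a process in $L^2(V)$ starts in $H$, has drift in $L^2(V^*)$, and has a noise coefficient whose Hilbert-Schmidt norm into $H$ is square integrable in time. Then it is continuous in $H$ and It\^o's formula holds for its squared $H$-norm. The second fact also holds up to a stopping time. The next lemma is the argument of \cite{DGG2,BGN}, adapted to \eqref{D}.

\begin{lemma}\label{var}
Let $A,F,G$ be predictable functions of $(\omega,t,x,\xi)$ which are bounded at $\xi=0$ and $L$-Lipschitz in $\xi$, with $\partial_\xi A\ge1/L$. For $w_0\in L^2$ the equation
\[
\dd w=[\Delta A(w)+F(w)]\dd t+G(w)J\dd\alpha
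\]
has a unique solution $w\in\LL^2$. Let $\tilde w$, with $\E\int_0^\tau\|\tilde w\|_2^2\,\dd t<\infty$, solve up to a stopping time $\tau$ the same equation with the additional term $\Delta r\,\dd t+R\,\dd\alpha$. Then
\begin{equation}\label{stab}
\begin{split}
&\E\|w_\tau-\tilde w_\tau\|_{H^{-1}}^2+\E\int_0^\tau\!\|w-\tilde w\|_2^2\,\dd t\\
&\qquad\le C\|w_0-\tilde w_0\|_2^2+C\,\E\int_0^\tau\!\big(\|r\|_2^2+\|R\|_{\rm HS}^2\big)\dd t\;.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
We work in the triple $L^2\subset H^{-1}\subset H^{-2}$ with the norm $|\cdot|_\lambda$. Let $D=w-\tilde w$, and let $\delta A,\delta F,\delta G$ be the corresponding differences of the coefficients. Since $(\lambda-\Delta)^{-1}\Delta=-\mathrm{Id}+\lambda(\lambda-\Delta)^{-1}$,
\[
\begin{split}
&2\la(\lambda-\Delta)^{-1}D,\Delta\delta A+\delta F\ra+2\|\delta G\,J\|_{\rm HS}^2\\
&\qquad\le\big(-2L^{-1}+2L^2\gamma(\lambda)\big)\|D\|_2^2+C_\lambda|D|_\lambda\|D\|_2\le-L^{-1}\|D\|_2^2+C|D|_\lambda^2
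\end{split}
\]
for a large fixed $\lambda$. This gives monotonicity and coercivity, while hemicontinuity and linear growth are clear. The term containing $r$ is at most $2\|D\|_2\|r\|_2$. Thus It\^o's formula for $e^{-Ct}|D_t|_\lambda^2$ gives \eqref{stab}.
\end{proof}

Suppose that $\dd v=[\Delta\phi(v)+F]\dd t+bJ\dd\alpha$ with $b$ bounded and $F\in L^2(Q)$. Let
\begin{equation}\label{zdef}
z_t=P_tv_0+\int_0^tP_{t-s}F_s\,\dd s+\int_0^tP_{t-s}b_sJ\dd\alpha_s\;.
\end{equation}
The noise cancels in $v-z$, so that, pathwise,
\begin{equation}\label{det}
v_t-z_t=\Delta\int_0^t\big(\phi(v_s)-z_s\big)\dd s\qquad\text{for a.e. }t\;.
\end{equation}
The next, deterministic, result transfers bounds from $z$ to $v$.

\begin{proposition}\label{CZ}
Let $\phi\in C^1$ satisfy $\phi(0)=0$ and $\Lambda^{-1}\le\phi'\le\Lambda$, and let $v,z\in L^2(Q)$ satisfy \eqref{det}. The following holds, with constants depending on $\phi$ only through $\Lambda$.
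\begin{itemize}
\item[a)] If $(\tilde v,\tilde z)$ is another such pair, $\|v-\tilde v\|_{L^2(Q)}\le\Lambda(1+\Lambda)\|z-\tilde z\|_{L^2(Q)}$.
\item[b)] $\|v\|_{L^p(Q)}\le C_p\|z\|_{L^p(Q)}$ for $2<p<\infty$.
\item[c)] There is $\beta_0>0$ with the following property for $0<\beta\le\beta_0$. If $z\in C^\beta(\bar Q)$ and $z_0=0$, then $\|v\|_{C^\beta(\bar Q)}\le C\|z\|_{C^\beta(\bar Q)}$. If $z$ is locally $\beta$-H\"older continuous on $(0,T]\times\T^d$, so is $v$.
\end{itemize}
\end{proposition}

\begin{proof}
For a) we use Oleinik's test function, see \cite{Vaz}. Let $\Psi_t$ be the integral over $(0,t)$ of $\phi(v)-\phi(\tilde v)-(z-\tilde z)$. Then $\Delta\Psi=(v-\tilde v)-(z-\tilde z)$. Computing on each Fourier mode, $\int_0^T\la\Delta\Psi,\partial_t\Psi\ra\,\dd t\le0$. Expanding the product,
\[
\Lambda^{-1}\|v-\tilde v\|_{L^2(Q)}^2\le(1+\Lambda)\|v-\tilde v\|_{L^2(Q)}\|z-\tilde z\|_{L^2(Q)}\;.
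\]

For $z\in C_c^\infty(\R\times\T^d)$, let $\mc Sz\in L^2_{\rm loc}(\R;H^1)$ be the usual weak solution \cite{AL} to
\[
\partial_tv=\nabla\cdot(\phi'(v)\nabla v)+\partial_tz-\Delta z
\]
which vanishes for large negative times. The constant in a) does not depend on the time interval. Hence $\mc S$ extends to a Lipschitz map on $L^2(\R\times\T^d)$, with $\mc S0=0$.

Extend the given $z$ by zero for $t<0$. For $t>T$, extend it by zero in case b) and by $(T+1-t)^+z_T$ in case c). Approximating $z$ by smooth functions supported in $\{t>0\}$ and using a), we get $v=\mc Sz$ on $Q$. From now on we write $v=\mc Sz$.

For $\zeta=(t,x)$ and $r\le\frac12$, let $C_r=(t-r^2,t+r^2)\times(x+(-r,r)^d)$ and
\[
\omega_y(\zeta,r)=\inf_{m\in\R}\Big(\frac1{|C_r|}\int_{C_r}|y-m|^2\Big)^{1/2}\;.
\]
The De Giorgi-Nash-Moser theorem \cite[Chap.\ III]{LSU} provides $C$ and $\beta_1\in(0,1)$, depending only on $d$ and $\Lambda$, with the following property. If $y$ is a weak solution to $\partial_ty=\nabla\cdot(a\nabla y)$ in $C_{r/2}$, with $a$ measurable and $\Lambda^{-1}\le a\le\Lambda$, then $\operatorname{osc}_{C_{\theta r}}y\le C\theta^{\beta_1}\omega_y(\zeta,r/2)$ for $\theta\le\frac14$. We claim that
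\begin{equation}\label{decay}
\omega_v(\zeta,\theta r)\le C\theta^{\beta_1}\omega_v(\zeta,r)+C\theta^{-(d+2)/2}\omega_z(\zeta,r)\;.
\end{equation}
By continuity of $\mc S$ we may assume $z\in C_c^\infty$. Let $m$ be the mean of $z$ on $C_r$, and let $\chi\in C_c^\infty(C_r;[0,1])$ equal $1$ on $C_{r/2}$. Put $\tilde z=z-\chi(z-m)$ and $y=\mc S\tilde z$. By the Lipschitz bound,
\[
\|v-y\|_{L^2(\R\times\T^d)}\le C|C_r|^{1/2}\omega_z(\zeta,r)\;.
\]
Since $\tilde z$ is constant on $C_{r/2}$, the function $y$ solves the homogeneous equation there with $a=\phi'(y)$. The oscillation bound and the triangle inequality give \eqref{decay}.

Let $\beta_0=\beta_1/2$ and fix $\theta$ such that $C\theta^{\beta_1}\le\frac12\theta^{\beta_0}$. For $0\le\beta\le\beta_0$ and $r_0\le\frac12$, set $y^\#_\beta(\zeta)=\sup_{r\le r_0}r^{-\beta}\omega_y(\zeta,r)$. By \eqref{decay}, the numbers $a_n=(\theta^nr_0)^{-\beta}\omega_v(\zeta,\theta^nr_0)$ satisfy $a_{n+1}\le\frac12a_n+Cz^\#_\beta(\zeta)$. Intermediate radii cost only a constant factor. Therefore
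\begin{equation}\label{sharp}
v^\#_\beta(\zeta)\le Cz^\#_\beta(\zeta)+C_{r_0}\|z\|_{L^2(\R\times\T^d)}\;.
\end{equation}
For $\beta>0$, item c) follows from \eqref{sharp} and Campanato's characterization of H\"older spaces. In the local statement we take $r_0$ small compared with the parabolic distance from $\{t=0\}$.

For b), take $\beta=0$ and $r_0=\frac12$. The local Fefferman-Stein inequality \cite{FS,DK}, applied on finitely many cubes covering $Q$, gives
\[
\|v\|_{L^p(Q)}\le C_p\big(\|v^\#_0\|_{L^p(\tilde Q)}+\|v\|_{L^2(\tilde Q)}\big)\;,\qquad\tilde Q=(-1,T+1)\times\T^d\;.
\]
Moreover $(z_0^\#)^2$ is bounded by the parabolic maximal function of $z^2$. The maximal theorem in $L^{p/2}$ and \eqref{sharp} conclude the proof.
\end{proof}

\section{Comparison and uniqueness results}\label{s4}

For a distribution $w$ we set $\|w^+\|_1=\sup\{\la w,\psi\ra:\psi\in C^\infty,\ 0\le\psi\le1\}$. This has the usual meaning for functions, and it is lower semicontinuous under convergence of distributions.

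\begin{lemma}[Kato inequality]\label{kato}
Let $\Lambda^{-1}\le a\le\Lambda$ and $|b|\le\Lambda$. Let $w\in L^2(Q)$ and $F\in L^1(Q)$ a.s., and suppose that
\[
\dd w=[\Delta(aw)+F]\dd t+bwJ\dd\alpha\;,\qquad w_0\in L^2\;.
\]
Assume that $F\le\Lambda w-U+V$ on $\{w\ge0\}$, where $U,V\ge0$ and $U=0$ on $\{w\le0\}$. Then, for each stopping time $\tau$,
\[
\E\|w_\tau^+\|_1+\E\int_0^\tau\!\|U\|_1\,\dd t\le e^{\Lambda T}\Big(\|w_0^+\|_1+\E\int_0^\tau\!\|V\|_1\,\dd t\Big)\;.
\]
\end{lemma}

\begin{proof}
By localization and Fatou's lemma we may assume that $\int_0^\tau(\|w\|_2^2+\|F\|_1)\dd t$ is bounded by a constant. It suffices to prove, with no sign condition on $F$, that
\begin{equation}\label{k1}
\E\|w_\tau^+\|_1\le\|w_0^+\|_1+\E\int_0^\tau\!\!\int\big(F\,\mathbf 1_{w>0}+F^+\mathbf 1_{w=0}\big)\dd x\,\dd t\;.
\end{equation}
Indeed, the lemma follows by applying \eqref{k1} to $e^{-\Lambda t}w$.

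Let $a^\eps=P_\eps a$, $w^\eps=P_\eps w$, $F^\eps=\mathbf 1_{t\le\tau}P_\eps F$, and $J^\eps=JP_\eps$. Let $y^\eps$ solve
\[
\dd y=\big[\nabla\cdot(a^\eps\nabla y+y\nabla a^\eps)+F^\eps\big]\dd t+byJ^\eps\dd\alpha\;,\qquad y_0=P_\eps w_0\;.
\]
The field $\nabla a^\eps$ is bounded, $J^\eps$ has a smooth kernel, and $\int_0^tF^\eps\dd s$ is bounded together with its space derivatives. After subtracting this integral, the variational theory in $H^1\subset L^2\subset H^{-1}$ gives $y^\eps\in L^2(\Omega;C(L^2)\cap L^2(H^1))$.

Take $\Phi_\delta\in C^2$ with $\Phi_\delta=0$ on $(-\infty,0]$, $\Phi_\delta'=1$ on $[\delta,\infty)$, and $0\le\Phi_\delta''\le2/\delta$. Apply Lemma \ref{chain} to $\int\Phi_\delta(y^\eps)\dd x$. By Young's inequality,
\[
-\Phi_\delta''(y)\,\nabla y\cdot(a^\eps\nabla y+y\nabla a^\eps)\le C_\eps\Phi_\delta''(y)\,y^2\le2C_\eps\delta\;,
\]
and the It\^o correction obeys a bound of the same form. Taking expectations and letting $\delta\to0$,
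\begin{equation}\label{k2}
\E\|(y^\eps_\tau)^+\|_1\le\|w_0^+\|_1+\E\int_0^\tau\!\!\int F^\eps\,\mathbf 1_{y^\eps>0}\,\dd x\,\dd t\;.
\end{equation}

In the difference $D=w^\eps-y^\eps$ the term $F^\eps$ cancels. Thus $D_0=0$ and, up to time $\tau$,
\[
\dd D=\Delta(a^\eps D+r^\eps)\,\dd t+(bDJ^\eps+R^\eps)\,\dd\alpha\;,
\]
where $r^\eps=P_\eps(aw)-a^\eps w^\eps$ and
\[
R^\eps=(P_\eps-\mathrm{Id})\,bwJ+bwJ\,(\mathrm{Id}-P_\eps)+b(w-w^\eps)J^\eps\;.
\]
By Lemma \ref{noise} a) and dominated convergence, $\E\int_0^\tau(\|r^\eps\|_2^2+\|R^\eps\|_{\rm HS}^2)\dd t\to0$. We compare $D$ with the zero solution by means of \eqref{stab}, whose constant does not depend on $\eps$. Along a subsequence, it follows that $y^\eps\to w$ a.e.\ on $\{t<\tau\}$, and that $y^\eps_\tau\to w_\tau$ a.s.\ as distributions. Moreover $F^\eps\to\mathbf 1_{t\le\tau}F$ in $\LL^1$, and
\[
\limsup_{\eps\to0}F\,\mathbf 1_{y^\eps>0}\le F\,\mathbf 1_{w>0}+F^+\mathbf 1_{w=0}\;.
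\]
Applying Fatou's lemma to both sides of \eqref{k2} gives \eqref{k1}.
\end{proof}

\begin{proposition}\label{comp}
Let $v$ solve \eqref{ev}, and let $\tilde v$ solve \eqref{ev} with $f$ replaced by a continuous function $\tilde f$. Set $f_*(\xi)=f(\xi)+\Lambda\xi$. For each stopping time $\tau$ and either sign,
\begin{equation}\label{c1}
\begin{split}
&\E\|(v_\tau-\tilde v_\tau)^\pm\|_1+\E\int_0^\tau\!\big\|(f_*(v)-f_*(\tilde v))^\pm\big\|_1\dd t\\
&\qquad\le e^{\Lambda T}\Big(\|(v_0-\tilde v_0)^\pm\|_1+\E\int_0^\tau\!\big\|(\tilde f(\tilde v)-f(\tilde v))^\pm\big\|_1\dd t\Big)\;.
\end{split}
\end{equation}
If $\tilde f=f$, then
\begin{equation}\label{c2}
\|v-\tilde v\|_{\LL^2}+\|f(v)-f(\tilde v)\|_{\LL^1}\le C\|v_0-\tilde v_0\|_2\;.
\end{equation}
In particular, \eqref{ev} has at most one solution for each initial datum.
\end{proposition}

\begin{proof}
Let $w=v-\tilde v$, $a=(\phi(v)-\phi(\tilde v))/w$, and $b=(g(v)-g(\tilde v))/w$, with $a=1$ and $b=0$ where $w=0$. Then $w$ solves the equation of Lemma \ref{kato} with
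\[
F=\Lambda w-\big(f_*(v)-f_*(\tilde v)\big)+\big(\tilde f(\tilde v)-f(\tilde v)\big)\;.
\]
Since $f_*$ is nondecreasing, that lemma applied to $\pm w$ gives \eqref{c1}.

Now let $\tilde f=f$. By Lemma \ref{var}, the linear equation
\[
\dd\bar w=[\Delta(a\bar w)+\Lambda\bar w]\dd t+b\bar wJ\dd\alpha\;,\qquad\bar w_0=|w_0|\;,
\]
has a solution with $\|\bar w\|_{\LL^2}\le C\|w_0\|_2$. Lemma \ref{kato} applied to $-\bar w$ gives $\bar w\ge0$. On $\{\pm w\ge\bar w\}$ we then have $\pm w\ge0$, hence $\pm F-\Lambda\bar w\le\Lambda(\pm w-\bar w)$. Lemma \ref{kato} applied to $\pm w-\bar w$ gives $|w|\le\bar w$. Together with \eqref{c1}, this proves \eqref{c2}.
\end{proof}

\section{Existence of solutions}\label{s5}

In this section the hypotheses of Theorem \ref{t2} hold. The function $f_n=f\circ T_n$ is bounded and Lipschitz, and it satisfies \eqref{Lam} with the same $\Lambda$. Let $v^n$ be the solution to \eqref{ev} with $f_n$ in place of $f$, given by Lemma \ref{var}.

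\begin{lemma}[A priori bounds]\label{apriori}
Let $v_0\in L^\infty$ and $p<\infty$.
\begin{itemize}
\item[a)] If $f$ has polynomial growth, then $\sup_n\|v^n\|_{\LL^p}<\infty$.
\item[b)] Under \eqref{Dp}, for each $K\ge1\vee\|v_0\|_\infty$ there is a stopping time $\tau_K$ such that $\PP(\tau_K<T)\le C_pK^{-p}$ and $|v^n|\le2K$ a.e.\ on $\{t<\tau_K\}$ for all $n$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $K\ge1\vee\|v_0\|_\infty$. Let $\bar v$ solve \eqref{ev} with $f\equiv-\Lambda$ and constant datum $K$, and set $Z=\bar v-K$. Then $Z$ satisfies \eqref{det} with the nonlinearity $\phi(K+\cdot)-\phi(K)$ and
\[
z_t=\Lambda t+\int_0^tP_{t-s}\,g(\bar v_s)J\dd\alpha_s\;.
\]
By Lemma \ref{noise} and Proposition \ref{CZ}, $\|Z\|_{\LL^p}\le C_p$ for all $p$. Under \eqref{Dp}, $Z$ is also continuous and $\E\|Z\|_{C(\bar Q)}^p\le C_p$. \emph{These constants do not depend on $K$.}

By \eqref{Lam}, $f_n\ge-\Lambda$ on $[0,\infty)$. Thus \eqref{c1} gives, for each stopping time $\tau$,
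\begin{equation}\label{bar}
\E\|(v^n_\tau-\bar v_\tau)^+\|_1\le e^{\Lambda T}\,\E\int_0^\tau\!\!\int|f_n(\bar v)|\,\mathbf 1_{\bar v<0}\,\dd x\,\dd t\;.
\end{equation}

a) Let $|f(\xi)|\le C(1+|\xi|^m)$. On $\{\bar v<0\}$ we have $|Z|>K$ and $|\bar v|\le|Z|$. Hence the right-hand side of \eqref{bar} is at most $C\|(1+|Z|^m)\mathbf 1_{|Z|>K}\|_{\LL^1}\le C_pK^{-p}$. Since $(v^n-2K)^+\le(v^n-\bar v)^++(Z-K)^+$, we obtain
\[
\|(v^n-2K)^+\|_{\LL^1}\le C_pK^{-p}
\]
for all $n$, all $p$, and all large $K$. The barrier with $f\equiv\Lambda$ and datum $-K$ gives the same bound for $-v^n$. These tail bounds imply a).

b) Let $\tau_K^+=\inf\{t:\|Z_t\|_\infty\ge K\}\wedge T$, so that $\PP(\tau_K^+<T)\le C_pK^{-p}$. For $\tau=t\wedge\tau_K^+$ the right-hand side of \eqref{bar} vanishes. Hence $v^n\le\bar v\le2K$ before $\tau_K^+$. Define $\tau_K^-$ in the same way from the lower barrier, and take $\tau_K=\tau_K^+\wedge\tau_K^-$.
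\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Since $h$ is increasing and bi-Lipschitz, it suffices to prove the corresponding statements for $v$. Uniqueness, order preservation, and Lipschitz dependence on the datum follow from Proposition \ref{comp}.

\emph{Existence for bounded data.} We claim that there is $v$ such that
\begin{equation}\label{conv}
\|v^n-v\|_{L^2(Q)}+\|f_n(v^n)-f(v)\|_{L^1(Q)}\to0\quad\text{in probability.}
\end{equation}
If $f$ has polynomial growth, \eqref{c1} and Lemma \ref{apriori} a) give, for $n\le n'$,
\[
\|v^n-v^{n'}\|_{\LL^1}\le C\big\|(1+|v^{n'}|^m)\mathbf 1_{|v^{n'}|>n}\big\|_{\LL^1}\le C/n\;.
\]
By interpolation $v^n$ converges in every $\LL^p$, and \eqref{conv} follows.

Under \eqref{Dp}, let $n,n'\ge2K$. Then $f_n(v^{n'})=f_{n'}(v^{n'})$ before $\tau_K$, so that $v^n=v^{n'}$ there by \eqref{c1}. Since $\PP(\tau_K<T)\to0$, we again get \eqref{conv}, and $\PP(\|v\|_{L^\infty(Q)}>2K)\le C_pK^{-p}$.

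In both cases \eqref{conv} allows us to pass to the limit in the equation, and the moment bounds in a) and b) follow.

\emph{Existence for data in $L^2$.} Apply \eqref{c2} to the solutions with data $T_kv_0$. As $k\to\infty$, they converge in $\LL^2$ and their reaction terms converge in probability in $L^1(Q)$. The limit is a solution with datum $v_0$. The whole construction can be done in the filtration of $\alpha$, which proves adaptedness.

\emph{Proof of} b). For bounded data, $F=-f(v)$ is a.s.\ bounded. By Lemma \ref{noise}, the field \eqref{zdef} is then locally H\"older continuous for $t>0$. By Proposition \ref{CZ} c), so is $v$.

If $v_0$ is smooth, set $v_t=(1+t)v_0$ for $-1\le t\le0$. Since $\phi'$ is Lipschitz, the extended process starts from zero and solves $\dd v=[\Delta\phi(v)+F]\dd t+\mathbf 1_{t>0}\,g(v)J\dd\alpha$ with $F$ a.s.\ bounded. Proposition \ref{CZ} c) on $[-1,T]$ gives $v\in C(\bar Q)$. A continuous datum lies between two smooth data which are uniformly close to it. Continuity at $t=0$ then follows by comparison.

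For two solutions in $C(L^1)$, apply \eqref{c1} at the first time their distance reaches $\eps$. This gives
\begin{equation}\label{maxin}
\PP\Big(\sup_{t\le T}\|v_t-\tilde v_t\|_1>\eps\Big)\le C\eps^{-1}\|v_0-\tilde v_0\|_1\;.
\end{equation}
Approximating $v_0\in L^2$ by smooth data, we conclude that $v\in C(L^1)$.

\emph{Proof of} c). We have $\Gamma_{j_\eps}\le\Gamma_j$. Hence \eqref{c2} and the rate of convergence in \eqref{conv} are uniform in $\eps$, and we may assume that $v_0$ is bounded and $f$ is Lipschitz. Let $J_\eps$ be the convolution with $j_\eps$. The field $v$ solves the equation with kernel $j_\eps$, perturbed by $R=g(v)(J-J_\eps)$. By Lemma \ref{noise} a) and dominated convergence, $\E\int_0^T\|R\|_{\rm HS}^2\,\dd t\to0$. The claim follows from \eqref{stab}.
\end{proof}

\section{Trace class noise and solutions of finite energy}\label{s6}

In this section $j\in L^2$, so that \eqref{Dp} holds, and $\sigma'$ is Lipschitz. The potential $W+(\|j\|_2^2-c)\log\sigma$ satisfies Assumption \ref{as}. We now denote by $f$ the composition of its derivative with $\phi$.

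\begin{proof}[Proof of Theorem \ref{t1} a)]
Let $u$ solve \eqref{eu}. We apply Lemma \ref{chain} with $\Phi=h$ and
\[
G=\sigma(u)\nabla u\;,\qquad H=-\sigma'(u)|\nabla u|^2-\sigma(u)W'(u)+c\,\sigma'(u)\;.
\]
The terms containing $|\nabla u|^2$ cancel, and the It\^o correction is $-\|j\|_2^2\sigma'(u)/\sigma(u)$. Thus $h(u)$ solves \eqref{ev}, which proves uniqueness.

Conversely, let $v\in C(L^1)$ solve \eqref{ev}. We first show that $v\in L^2(H^1)$. If $v_0$ is bounded, so is $f(v)$. Since $g(v)J$ is Hilbert-Schmidt on $L^2$, the field \eqref{zdef} then belongs to $L^2(H^1)$. Proposition \ref{CZ} a), applied to $(v,z)$ and its space translates, gives $v\in L^2(H^1)$. By Lemma \ref{chain}, after localization, and by \eqref{Lam},
\[
\dd\|v\|_2^2\le\big[-2\Lambda^{-1}\|\nabla v\|_2^2+2\Lambda\|v\|_1+\Lambda^2\|j\|_2^2\big]\dd t+\dd M\;,
\]
with $M$ a local martingale. Gronwall's lemma gives $\|\nabla v\|_{\LL^2}^2\le C(1+\|v_0\|_2^2)$. By \eqref{c2} and lower semicontinuity, this bound extends to $v_0\in L^2$.

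Now Lemma \ref{chain} with $\Phi=\phi$, $G=\nabla\phi(v)$, and $H=-f(v)$ shows that $u=\phi(v)$ solves \eqref{eu}. Indeed $\phi'(v)=\sigma(u)$, and the It\^o correction is $\|j\|_2^2\sigma'(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1} b)]
We write $B(u)=\sqrt{2\sigma(u)}$, and we let $\{e_k\}$ be a real orthonormal basis of $L^2$.

\emph{Step 1: if $\bar u_0$ is smooth, then $u\in L^2(H^2)$ a.s.} By the construction in Section \ref{s5}, a.s.\ $u=\phi(v^n)$ for $n$ large. So it suffices to consider $\phi(v^n)$ for fixed $n$. Let $R_\eta=(\mathrm{Id}-\eta\Delta)^{-1}$, which is the convolution with an even probability density $k_\eta$, and let $\Delta_\eta=\Delta R_\eta=(R_\eta-\mathrm{Id})/\eta$. The equation
\[
\dd y=\big[\Delta_\eta\phi(y)-f_n(y)\big]\dd t+g(y)J\dd\alpha\;,\qquad y_0=h(\bar u_0)\;,
\]
has globally Lipschitz coefficients on $L^2$. Let $y^\eta$ be its solution and $u^\eta=\phi(y^\eta)$. By Lemma \ref{chain},
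\[
\dd u^\eta=\big[\sigma(u^\eta)\Delta_\eta u^\eta+H^\eta\big]\dd t+B(u^\eta)J\dd\alpha\;,\qquad|H^\eta|\le C_n\;.
\]
Consider the bounded quadratic form on $L^2$ given by
\[
\mc E_\eta(\psi)=-\la\psi,\Delta_\eta\psi\ra=\frac1{2\eta}\iint k_\eta(x-x')|\psi(x)-\psi(x')|^2\dd x\,\dd x'\le\|\nabla\psi\|_2^2\;.
\]
By the double integral formula, Parseval's identity, and the Lipschitz continuity of $B$,
\[
\sum_k\mc E_\eta\big(B(u^\eta)Je_k\big)\le2\|j\|_2^2\,\mc E_\eta(B(u^\eta))+2\|B\|_\infty^2\,\mc E_\eta(j)\le C\big(1+\mc E_\eta(u^\eta)\big)\;.
\]
It\^o's formula for $\mc E_\eta(u^\eta)$, with Young's and Gronwall's inequalities, now gives $\|\Delta_\eta u^\eta\|_{\LL^2}\le C_n$ uniformly in $\eta$.

The field $y^\eta$ solves the equation for $v^n$ perturbed by $\Delta r\,\dd t$, where $r=R_\eta u^\eta-u^\eta=\eta\Delta_\eta u^\eta$. By \eqref{stab}, $y^\eta\to v^n$ in $\LL^2$. Hence $R_\eta u^\eta\to\phi(v^n)$ in $\LL^2$, while $\Delta R_\eta u^\eta$ stays bounded in $\LL^2$. Therefore $\Delta\phi(v^n)\in\LL^2$.

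\emph{Step 2: the estimate for smooth $\bar u_0$.} In this case $u\in C(\bar Q)\cap L^2(H^2)$. Hence $\mu=\Delta u-W'(u)\in L^2(Q)$, and
\begin{equation}\label{HS1}
\sum_k\|B(u)Je_k\|_{H^1}^2\le C\|j\|_{H^1}^2\big(1+\|\nabla u\|_2^2\big)\;.
\end{equation}
We use It\^o's formula in the triple $H^2\subset H^1\subset L^2$ for the gradient part of $\mc F$, and Lemma \ref{chain}, after localization, for the potential part. As in \cite{BBP}, we find
\[
\dd\mc F(u)+\mc W(u)\dd t=\Big[\frac12\sum_k\|\nabla(B(u)Je_k)\|_2^2+\|j\|_2^2\int\sigma(u)W''(u)\dd x\Big]\dd t+\dd N\;,
\]
where $\dd N=-\la\mu,B(u)J\dd\alpha\ra$, so that $\dd[N]\le C_0\mc W(u)\dd t$. Expanding $\|\mu\|_2^2$, integrating by parts, and using $W''\ge-C$,
\begin{equation}\label{split}
\|\Delta u\|_2^2+\|W'(u)\|_2^2\le C\,\mc W(u)+C\,\mc F(u)\;.
\end{equation}
By \eqref{HS1}, \eqref{split}, and \eqref{W2} with $\eps$ small, the square bracket above is at most $\frac14\mc W(u)+C(1+\mc F(u))$.

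Let $\Xi=\sup_{t\le T}\big(N_t-[N]_t/(4C_0)\big)$. The exponential supermartingale inequality gives $\PP(\Xi>x)\le e^{-x/(2C_0)}$. Moreover,
\[
\mc F(u_t)+\frac12\int_0^t\mc W(u_s)\dd s\le\mc F(\bar u_0)+\Xi+C\int_0^t\big(1+\mc F(u_s)\big)\dd s\;.
\]
By Gronwall's lemma and \eqref{split}, the quantity
\[
X(u)=\sup_{t\le T}\mc F(u_t)+\int_0^T\big(\|\Delta u_t\|_2^2+\|W'(u_t)\|_2^2\big)\dd t
\]
is at most $C(1+\mc F(\bar u_0)+\Xi)$. Hence $\E e^{\delta X(u)}\le Ce^{C\mc F(\bar u_0)}$, with $\delta>0$ and $C$ independent of the datum.

\emph{Step 3: general data.} Assumption \ref{as} gives $W(T_k\xi)\le W(\xi)+C|\xi|$. So, for $\eps_k$ small enough, the smooth data $P_{\eps_k}T_k\bar u_0$ converge to $\bar u_0$ in $L^2$ and have uniformly bounded free energy. By \eqref{maxin}, a subsequence of the corresponding solutions converges to $u$ in $C(L^1)$ a.s. Since $X$ is lower semicontinuous on $C(L^1)$, Fatou's lemma gives $\E e^{\delta X(u)}<\infty$. This implies \eqref{expm}, with a smaller $\delta$, and $u\in L^2(H^2)$. Finally, the drift of $u$ belongs to $L^2(Q)$ and \eqref{HS1} holds. The variational theory in $H^2\subset H^1\subset L^2$ then gives $u\in C(H^1)$.
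\end{proof}

\section{Non-existence results}\label{s7}

\begin{proof}[Proof of Theorem \ref{t3} a)]
Let $v$ solve \eqref{ev}, and set $z^\eps_t=\int_0^tP_{t-s+\eps}\,g(v_s)J\dd\alpha_s$. Testing the equation with the heat kernel,
\[
z^\eps_t=P_\eps v_t-P_{t+\eps}v_0-\int_0^t\Delta P_{t-s+\eps}\big(\phi(v_s)-v_s\big)\dd s+\int_0^tP_{t-s+\eps}f(v_s)\,\dd s\;.
\]
By Young's inequality on each Fourier mode, the third term is bounded in $L^2(Q)$ by $\|\phi(v)-v\|_{L^2(Q)}$. Hence $X_\eps=\|z^\eps\|_{L^1(Q)}$ is a.s.\ bounded as $\eps\to0$.

Since $q\ge0$, the form $\|J^*\psi\|_2^2=\la\psi,q*\psi\ra$ is monotone on nonnegative functions. Also, $g$ lies between two positive constants. Thus the quadratic variation of the stochastic integral defining $z^\eps_t(x)$ lies between two constant multiples of
\[
V_\eps(t)=\int_0^t\sum_k|\hat j(k)|^2e^{-8\pi^2|k|^2(s+\eps)}\dd s\;.
\]
Note that $V_\eps(T)\le2V_\eps(T/2)$. The BDG inequality then gives $\E X_\eps\ge cV_\eps(T)^{1/2}$ and $\E X_\eps^2\le CV_\eps(T)$. By the Paley-Zygmund inequality, $X_\eps\ge\frac c2V_\eps(T)^{1/2}$ with probability bounded away from zero. So $V_\eps(T)$ stays bounded as $\eps\to0$, which means that $j\in H^{-1}$.
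\end{proof}

\begin{proof}[Proof of Theorem \ref{t3} b)]
By Theorem \ref{t1} a), for $\psi\in C_c^\infty(Q)$,
\[
\|j_\eps\|_2^2\int_Q\frac{\sigma'(u^\eps)}{\sigma(u^\eps)}\,\psi=\int_Q\big[h(u^\eps)\partial_t\psi+u^\eps\Delta\psi-W'(u^\eps)\psi\big]+M_\eps\;,
\]
where the stochastic integral $M_\eps$ has variance at most $C\sup_k|\hat j(k)|^2\|\psi\|_{L^2(Q)}^2$. The right-hand side is bounded in probability, while $\|j_\eps\|_2\to\infty$. Hence $\int_Q\psi\,\sigma'(u)/\sigma(u)=0$ a.s.\ for each $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3} c)]
The function $s\mapsto[\log(e+\sqrt s)]^{-3/4}$ is a negative power of a Bernstein function, so it is completely monotone. Hence $j$ is a mixture of heat kernels, and $j\ge0$. Since $d=2$, we have $j\in H^{-1}$, so \eqref{D} holds.

Suppose that $u$ is a solution with $\bar u_0=0$. Then $u=z+y$, where
\[
z_t=\sqrt2\int_0^tP_{t-s}J\dd\alpha_s\;,\qquad y_t=-\int_0^tP_{t-s}W'(u_s)\,\dd s\;.
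\]
The stopping time $\tau=\inf\{t:\int_0^t\|W'(u_s)\|_1\dd s\ge1\}\wedge T$ is a.s.\ positive. For large $K$, let $\ell=e^{-K^5}$, let $\delta_\ell$ denote the increment by $\ell$ in the first space variable, and set
\[
A_K=\{(t,x)\in Q:\ t<\tau,\ |\delta_\ell z_t(x)|>3K\}\;.
\]
Since $\|\nabla p_t\|_1\le Ct^{-1/2}$, we have $\int_0^\tau\|\delta_\ell y_t\|_1\dd t\le C\ell$. The set where $t<\tau$ and $|u|>K$ has measure at most $1/W'(K)\le\ell$. As $z=u-y$, it follows that $|A_K|\le C\ell$.

For $t>\ell$, the increment $\delta_\ell z_t(x)$ is the sum of a $\mc G_{t-\ell}$-measurable variable and a centered Gaussian variable independent of $\mc G_{t-\ell}$. The latter has variance
\[
2\sum_k|\hat j(k)|^2\,|e^{2\pi ik_1\ell}-1|^2\int_0^\ell e^{-8\pi^2|k|^2s}\dd s\ge c\sum_{2^n\ge C/\ell}n^{-3/2}\ge cK^{-5/2}\;.
\]
Here we used that $|e^{2\pi ik_1\ell}-1|\ge1$ for a fixed fraction of the $k$ in each annulus $2^n\le|k|<2^{n+1}$ with $2^n\ge C/\ell$. So, given $\mc G_{t-\ell}$, the probability that $|\delta_\ell z_t(x)|>3K$ is at least $c\exp(-CK^{9/2})\ge\ell^{1/2}$. Consequently,
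\[
C\ell\ge\E|A_K|\ge\int_\ell^T\big[\ell^{1/2}\,\PP(\tau>t-\ell)-\PP(t-\ell<\tau\le t)\big]\dd t\ge\ell^{1/2}(\E\tau-\ell)-\ell\;.
\]
Letting $K\to\infty$ gives $\E\tau=0$, a contradiction.
\end{proof}

\appendix

\section{A chain rule}\label{app}

The following formula is standard. We include the proof because our drifts are only integrable.

\begin{lemma}\label{chain}
Let $j\in L^2$. Suppose that a.s.\ $y\in C(L^1)\cap L^2(H^1)$, $G,B\in L^2(Q)$, $H\in L^1(Q)$, and $\dd y=(\nabla\cdot G+H)\dd t+BJ\dd\alpha$. Let $\Phi\in C^2(\R)$ have bounded first and second derivatives. Then, for $\psi\in C^\infty(\T^d)$,
\[
\begin{split}
\dd\la\Phi(y),\psi\ra={}&\Big[-\la G,\nabla(\Phi'(y)\psi)\ra+\big\la\Phi'(y)H+\tfrac12\|j\|_2^2\,\Phi''(y)B^2,\psi\big\ra\Big]\dd t\\
&+\la\psi,\Phi'(y)BJ\dd\alpha\ra\;.
\end{split}
\]
If $G=0$, the condition $y\in L^2(H^1)$ is not needed.
\end{lemma}

\begin{proof}
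Let $y^\eps=P_\eps y$. Apply It\^o's formula to $\Phi(y^\eps_t(x))$ for each $x$, multiply by $\psi(x)$, integrate in $x$, and integrate the term containing $G$ by parts. Now let $\eps\to0$.

We have $y^\eps_t\to y_t$ in $L^1$ for each $t$. The fields $\Phi'(y^\eps)$ and $\Phi''(y^\eps)$ converge boundedly and in measure. Moreover, $P_\eps H\to H$ in $L^1(Q)$, while $P_\eps G\to G$ and $\nabla y^\eps\to\nabla y$ in $L^2(Q)$. This handles the drift.

For a real orthonormal basis $\{e_k\}$, Parseval's identity gives $\sum_k|BJe_k|^2=\|j\|_2^2B^2$. Hence $(P_\eps BJe_k)_k\to(BJe_k)_k$ in $L^2(Q;\ell^2)$ a.s. This gives the convergence of the It\^o correction and, in probability uniformly in time, of the stochastic integral.
\end{proof}

\end{document}
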